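\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\let\bar\overline
\newcommand{\unc}{\mathfrak{u}}
\newcommand{\hL}[1]{L_{\unc}(#1)}
\newcommand{\zpL}[1]{L_{\mathrm{pz}}(#1)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\enc}[1]{\langle #1\rangle}

\begin{document}

\title{Dynamic Hazards Cost Exponentially More than Static Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circuit has a static hazard if its output can pulse when it should stay constant, and a dynamic hazard if its output can change three times when it should change once. Complexity theory has so far dealt with the first kind. We show that the second kind can be exponentially more expensive to remove. An explicit function of $n$ variables has a circuit of size $O(n\log n)$ without static hazards, and also has a circuit without any hazards, but every circuit for it without dynamic hazards has $2^{\Omega(n)}$ gates. The bound holds in the standard model of unbounded wire delays, for any depth, and for arbitrary gates of bounded fanin. The same lower bound holds for the characteristic function of every asymptotically good code. The proof is elementary and uses no lower bounds for monotone circuits. When at most $k$ inputs change, the price of the hazards we consider is $n^{\Theta(k)}$. Finally, we answer a question of Jukna [\emph{SIAM J. Discrete Math.}, 35 (2021)]: forbidding zero-terms can increase the size of hazard-free circuits by a factor of $2^{\Omega(n)}$, and $O(n2^n)$ gates always suffice without them.
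\end{abstract}

\maketitle

\noindent{\footnotesize {\bf Keywords:} Hazard-free circuits, dynamic hazards, wire delays, lower bounds}

\section{Introduction}

When inputs of a circuit are switched, the new values travel along different wires at different speeds, and the output may change more often than it should. Switching theory distinguishes two kinds of such faults \cite{huffman,mccluskey,unger}. A \emph{static} hazard allows a pulse at an output which should stay constant. A \emph{dynamic} hazard allows three or more changes at an output which should change once. An asynchronous design must avoid both, because its next stage reacts to every change~\cite{ND}.

By a \emph{circuit of fanin $r$} we mean an acyclic circuit whose gates compute arbitrary Boolean functions of at most $r$ inputs. Its \emph{size} is the number of gates. A \emph{DeMorgan circuit} has fanin-two AND and OR gates, and its inputs are constants, variables and negated variables; the negations are not counted. It is \emph{monotone} if it has no negated inputs.

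Here is an example of a dynamic hazard. The circuit $\bar{x}y\lor x\bar{y}\lor y\bar{y}$ is what the consensus recursion, a standard way of removing static hazards, gives for $x\oplus y$. It has no static hazards. Keep $x=0$ and switch $y$ from $0$ to $1$. If the last AND gate sees the new value of $y$ before it sees the new value of $\bar{y}$, it emits a pulse. If this pulse overtakes the signal from $\bar{x}y$, the output runs through $0$-$1$-$0$-$1$. In this example, the cure is to delete one term. We ask how expensive the cure can be in general.

For static hazards, much is known. Huffman~\cite{huffman} showed that the DNF of all prime implicants has none, and Eichelberger~\cite{eich} showed that they are detected by ternary logic. Ikenmeyer et al.~\cite{IKL} proved that, for monotone functions, circuits without static hazards have the same complexity as monotone circuits. This gave the first super-polynomial lower bounds at unrestricted depth. The published bounds for explicit functions obtained this way are exponential in about $\sqrt{n}$; see, for example,~\cite{CKR}. Jukna~\cite{jukna} simplified the reduction, characterized circuits without static hazards by the terms and clauses they produce, and showed that $O(2^n/n)$ gates always suffice. Formulas are studied in~\cite{IKS,AS}. In all these papers, ``hazard-free'' means free of \emph{static} hazards.

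Work on dynamic hazards has concentrated on detecting them and on synthesis \cite{BH,beister,kung,ND,LD,BE,BG}. In particular, Nowick and Dill~\cite{ND} determine which DNFs avoid hazards on a given set of input changes. We know of no super-polynomial lower bound at unrestricted depth which is due to dynamic hazards. It was thus conceivable that, once static hazards are gone, the dynamic ones can be removed cheaply whenever they can be removed at all. We show that this is not so.

Our lower bounds need only the simplest dynamic transitions. A \emph{burst} is a change of inputs during which the function becomes $1$ only when the last input has arrived. Huffman's DNF has no hazards on bursts, so these hazards can always be avoided. We prove the following.

\begin{enumerate}
\item An explicit function has a DeMorgan circuit of size $O(n\log n)$ without static hazards, and has a circuit with no hazards at all. But every circuit of fanin $r$ computing it without hazards on bursts has size $2^{\Omega(n/r)}$ (Theorem~\ref{thm:gap}). A similar gap occurs for a monotone function (Corollary~\ref{cor:monotone}).

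\item The lower bound $2^{\Omega(n/r)}$ holds for the characteristic function of \emph{every} asymptotically good code (Theorem~\ref{thm:codes}). For some functions in P, listing all accepted inputs is optimal up to a factor of $O(n)$ (Example~\ref{ex:poly}).

\item Removing hazards from bursts of at most $k$ inputs can cost a factor of $(n/k)^{\Omega(k)}$, and never costs more than $n^{O(k)}$ (Example~\ref{ex:poly} and Theorem~\ref{thm:few}).

\item Jukna~\cite[Section~7]{jukna} asked how much larger a circuit without static hazards must be if it may not produce zero-terms. The largest gap is $2^{\Theta(n)}$ (Corollary~\ref{cor:zero}). Along the way, we show that every function has a circuit of size $O(n2^n)$ with no static hazards and no hazards on bursts (Theorem~\ref{thm:shannon}).
\end{enumerate}

Section~\ref{sec:prelim} fixes the delay model and translates glitches into paths. Section~\ref{sec:main} contains the general lower bound, on which results 1--4 rest. Section~\ref{sec:bounds} gives results 2 and~3, Section~\ref{sec:gaps} gives result~1, and Section~\ref{sec:zero} gives result~4. We close with the limits of the method and some open problems.

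\section{Preliminaries}
\label{sec:prelim}

We identify a vector in $\{0,1\}^n$ with the set of positions of its ones. A \emph{node} of a circuit is an input or a gate. Two wires are distinct even if they join the same pair of nodes.

\subsection{Transitions and glitches}
A \emph{transition} $a\to b$ is a pair of distinct vectors in $\{0,1\}^n$. Its \emph{subcube} consists of all vectors which agree with $a$ and $b$ wherever these two agree. The variable $x_i$ \emph{rises} if $a_i<b_i$, and \emph{falls} if $a_i>b_i$.

We use the standard model of unbounded pure wire delays \cite{unger,ND,LD}. Every wire is given a positive real delay. The variable $x_i$ has value $a_i$ before time $0$, and value $b_i$ from then on. A gate applying an operation $\phi$ to nodes $g_1,\ldots,g_r$ through wires with delays $\delta_1,\ldots,\delta_r$ has, at time $\tau$, the value
\[
g(\tau)=\phi\big(g_1(\tau-\delta_1),\ldots,g_r(\tau-\delta_r)\big).
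\]
So every node carries a step function with finitely many \emph{jumps}, each going up or down. Delays of gates can be added to those of wires, and need no separate treatment. The circuit \emph{glitches} on $a\to b$ if, for some choice of the delays, its output has at least two jumps.

\subsection{Live paths}
Fix a vector $\alpha\in\{0,\unc,1\}^n$. The variable $x_i$ is \emph{unstable} if $\alpha_i=\unc$, and is \emph{stable} with value $\alpha_i$ otherwise. Constants are stable. Call a Boolean setting of the wires entering a gate \emph{admissible} if every wire from a stable node carries the value of that node. The gate is \emph{stable} if it outputs the same value under all admissible settings, and is \emph{unstable} otherwise. For AND, OR and NOT, this is the usual ternary logic.

A wire from an unstable node into a gate is \emph{positive} if, for some admissible setting of the other wires, the gate outputs the value on this wire. It is \emph{negative} if, for some admissible setting of the other wires, the gate outputs the negation of this value. A wire is \emph{live} if it is positive or negative; it may be both. A gate is unstable if and only if a live wire enters it.

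A \emph{signed path} is a path of live wires together with a choice of an available sign for each wire. Its sign is the product of these signs. A transition $a\to b$ determines the vector $\alpha$ which has $\unc$ where $a$ and $b$ differ, and their common value elsewhere. A signed path from a variable $x_i$ \emph{pushes up} if it is positive and $x_i$ rises, or if it is negative and $x_i$ falls. Otherwise, it \emph{pushes down}.

The next lemma is a form of the classical path analysis of hazards \cite{mccluskey,beister,BE,BG}. We include a proof, since we need it for arbitrary gates.

\begin{lem}\label{lem:paths}
The output has a downward jump for some choice of the delays if and only if some signed path from a variable to the output pushes down. The same holds with ``up'' in place of ``down.''
\end{lem}

\begin{proof}
By induction, stable nodes are constant in time, whatever the delays are. Suppose that a gate jumps at some moment. Replace the old values on its wires by the new ones, one wire at a time. One of these steps moves the gate in the direction of the jump. The wire changed in this step is live, and its sign converts a jump of its source into the given jump. Tracing back to a variable, we obtain a signed path which pushes in the required direction.

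Conversely, let a signed path be given. We choose the delays gate by gate, in topological order. We ensure that every unstable node has a jump, and that every node on the path has a jump in the direction in which the path pushes it.

At an unstable gate, take a live wire, a setting of the other wires witnessing its sign, and a jump of its source. If the gate lies on the path, take the wire and the sign used by the path, and the jump already secured. Every other unstable source takes each of the values $0$ and $1$ on some open time interval. By choosing the delays, we can shift the signals on the entering wires arbitrarily against each other. So we can arrange that the other wires hold the witnessing setting just before and just after the chosen jump arrives. The gate then jumps as required.
\end{proof}

\subsection{Hazards and bursts}
Some glitches are forced by the function itself. A transition $a\to b$ is \emph{smooth} for $f$ if the value of $f$ changes at most once along every shortest path from $a$ to $b$ in the binary cube. In the literature, such transitions are called free of function hazards.

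\begin{dfn}[Hazards]
A circuit computing $f$ has a \emph{hazard} on a smooth transition $a\to b$ if it glitches on it. The hazard is \emph{static} if $f(a)=f(b)$, and \emph{dynamic} otherwise. The transition is a \emph{burst} if $b$ is the only vector in its subcube accepted by $f$.
\end{dfn}

Bursts are smooth. They are among the transitions used in burst-mode design~\cite{ND}.

\begin{rem}\label{rem:test}
If $f(a)=f(b)$, then $a\to b$ is smooth exactly when $f$ is constant on the subcube. By Lemma~\ref{lem:paths}, the circuit then glitches exactly when its output is unstable. So static hazards are the hazards of \cite{eich,IKL,jukna}. If $f(a)=0$ and $f(b)=1$, then the circuit glitches exactly when some signed path to the output pushes down. Reversing a transition reverses all pushes, so $a\to b$ and $b\to a$ behave alike.
\end{rem}

In general, a DNF cannot avoid all dynamic hazards at once \cite{beister,ND}. For the following functions, it can.

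\begin{prop}\label{prop:isolated}
Suppose that no two vectors accepted by $f$ differ in exactly one position. Then the DNF with one term of length $n$ for each accepted vector has no hazards at all.
\end{prop}

\begin{proof}
Take a smooth transition $a\to b$. If $f(a)=f(b)$, then $f$ is constant on the subcube, and hence is $0$ there. All terms are then stable. Now let $f(a)=0$ and $f(b)=1$. If $f$ accepted another vector $z$ of the subcube, it would accept all vectors on a shortest path from $z$ to $b$, including two neighbors. So the transition is a burst. Only the term of $b$ is unstable, and all its unstable literals change from $0$ to $1$. Hence no path pushes down.
\end{proof}

\section{Dynamic hazards forbid the sharing of gates}
\label{sec:main}

As in the hazard derivatives of Ikenmeyer et al.~\cite{IKL}, we consider only subcubes containing the all-$0$ vector. For a set $s$, let $\alpha_s$ be the vector with $\unc$ on $s$ and $0$ elsewhere. If a node $g$ is unstable under $\alpha_s$, its \emph{support} $\supp(g,s)\subseteq s$ consists of all $i$ such that a path of live wires leads from $x_i$ to $g$.

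\begin{lem}\label{lem:local}
\begin{enumerate}
\item[\rm(i)] If $s\subseteq s'$, then every signed path under $\alpha_s$ is a signed path under $\alpha_{s'}$.
\item[\rm(ii)] Let $t=\supp(g,s)$. Every signed path into $g$ under $\alpha_s$ is a signed path under $\alpha_t$. Moreover, on the subsets of $s$, the function computed at $g$ depends only on the variables in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction, a node which is stable under $\alpha_{s'}$ is stable under $\alpha_s$, with the same value. So every setting admissible under $\alpha_s$ is admissible under $\alpha_{s'}$.

(ii) Let $N$ be the set of nodes from which, under $\alpha_s$, a path of live wires leads to $g$; this includes $g$ itself. We show by induction that the nodes in $N$ are unstable under $\alpha_t$, and that the live wires entering them keep their signs. For variables, this is the definition of $t$. Take a gate in $N$. Its live wires come from $N$, so their sources remain unstable. Its stable sources keep their values, since $t\subseteq s$. With these values fixed, the gate does not depend on the remaining wires, so it does not matter what happens to them. Hence the live wires keep their signs. The same induction gives the last claim.
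\end{proof}

\begin{dfn}[Separated families]
Let $A$ be a family of $k$-element sets accepted by $f$, with $|A|\geq 2$. A \emph{test} is a transition $t\to a$, where $a\in A$, $|t|<d$, and $t\subseteq b\setminus a$ for some $b\in A$. The family is \emph{$d$-separated} for $f$ if, for every test $t\to a$, every subset of $a\cup t$ accepted by $f$ contains $a$.
\end{dfn}

Note that $\emptyset\to a$ is a test. The test $t\to a$ determines the vector $\alpha_{a\cup t}$; the variables in $a$ rise, and those in $t$ fall. If $A$ is $d$-separated, then $f(t)=0$ for every test. Also, $|b\setminus a|\geq d$ holds for all distinct $a,b\in A$, since otherwise $t=b\setminus a$ would violate the definition.

\begin{thm}\label{thm:main}
Let $A$ be a $d$-separated family of $k$-element sets for $f$, and let $d>r$. If a circuit of fanin $r$ computes $f$ and glitches on no test, then it has at least
\[
\tfrac12\,|A|^{d/(rk)}
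\]
gates. If, in addition, every two members of $A$ share fewer than $d/r$ elements, then it has at least $|A|/2$ gates. Only gates entered by paths from at least two variables are counted.
\end{thm}

The idea is to cut and paste, as for monotone arithmetic circuits \cite{schnorr,JS}. If one gate serves two sets $a$ and $b$, we join the part of the circuit which works for $b$ below this gate with the part which works for $a$ above it. A Boolean circuit can absorb the result without computing a wrong value. But the pasted variables have live paths to the output, and letting them fall causes a glitch.

\begin{proof}
\emph{Choosing a subfamily.} We first use a standard step from the theory of sunflowers~\cite{ALWZ}. Put $\rho=|A|^{1/k}$, and let $A(t)$ be the family of members of $A$ containing $t$. Let $t_0$ be an inclusion-maximal set with $|A(t_0)|>\rho^{-|t_0|}|A|$; if there is no such set, let $t_0=\emptyset$. Put $B=A(t_0)$. In both cases, $|B|\geq 2$, and every nonempty set $t$ disjoint from $t_0$ satisfies
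\begin{equation}\label{eq:spread}
|A(t_0\cup t)|\leq \rho^{-|t_0|-|t|}|A|\leq\rho^{-|t|}|B|.
\end{equation}
Since $B$ has two members, $|b\setminus t_0|\geq d$ holds for all $b\in B$.

\emph{Choosing the gates.} Fix $b\in B$ and work under $\alpha_b$. On the subsets of $b$, the function $f$ is the AND of the variables in $b$. By Lemma~\ref{lem:local}(ii), the support of the output is therefore the whole set $b$. The support of a gate is the union of the supports of the sources of its live wires. Walk back from the output along live wires, always to a source whose support has the most elements outside $t_0$. Stop at the first node $g$ where this number is smaller than $d$. Its support $s_b=\supp(g,b)$ satisfies
\[
1<d/r\leq |s_b\setminus t_0|<d.
\]
In particular, $g$ is a gate. Choose signs along the traversed path from $g$ to the output, and let $\sigma$ be their product. Give $b$ the \emph{label} $(g,\sigma)$.

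\emph{Claim. If $a,b\in B$ have the same label, then $s_b\subseteq a$.}

Suppose that $t=s_b\setminus a$ contains an element $i$. Since $t_0\subseteq a$, we have $|t|<d$, and so $t\to a$ is a test. Take a signed path $P$ from $x_i$ to $g$ under $\alpha_b$. Together with the path chosen for $b$, it forms a signed path from $x_i$ to the output. The variable $x_i$ rises in the test $\emptyset\to b$, on which the circuit does not glitch. So this path is positive, and $P$ has sign $\sigma$.

By Lemma~\ref{lem:local}(ii), $P$ is a signed path under $\alpha_{s_b}$. The path $Q$ from $g$ to the output chosen for $a$ is a signed path under $\alpha_a$, and also has sign $\sigma$. Both $s_b$ and $a$ lie in $a\cup t$. By Lemma~\ref{lem:local}(i), $P$ followed by $Q$ is a positive path under $\alpha_{a\cup t}$. But $x_i$ falls in the test $t\to a$, so this path pushes down. Since $f(t)=0$ and $f(a)=1$, the circuit glitches on this test by Remark~\ref{rem:test}. This contradiction proves the claim.

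\emph{Counting.} By the claim and \eqref{eq:spread}, at most $\rho^{-d/r}|B|$ sets have the same label. So there are at least $\rho^{d/r}$ labels, and at least half as many gates. For the second bound, run the same argument with $t_0=\emptyset$ and $B=A$. Two sets with the same label would share at least $d/r$ elements, so all labels are distinct.
\end{proof}

\section{Complexity bounds}
\label{sec:bounds}

\subsection{Two examples}
Our first example is the exact version of Andreev's polynomial function~\cite{andreev}.

\begin{ex}\label{ex:poly}
Let $k\geq 6$ be divisible by $3$, and let $q\geq k$ be a prime. Take $n=kq$ variables, one for each point of $\{1,\ldots,k\}\times\mathbb{F}_q$. Let $f$ accept exactly the graphs of the polynomials of degree smaller than $k/3$. This function is in P, by interpolation. Two of the $q^{k/3}$ graphs share fewer than $k/3$ points. So the graphs form a $(2k/3)$-separated family, and every test is a burst in which fewer than $2k$ inputs change.

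By Theorem~\ref{thm:main}, a circuit of fanin two without hazards on these bursts has at least $\frac12(n/k)^{k/3}$ gates. The DNF of Proposition~\ref{prop:isolated} has at most $n(n/k)^{k/3}$ gates, and no hazards at all.
\end{ex}

\begin{ex}\label{ex:clique}
The exact $k$-clique function accepts a graph on $m$ vertices if its edges are exactly those of some $k$-clique. Jukna~\cite{jukna} showed that it has circuits of linear size, while for a suitable $k$, circuits without static hazards need size exponential in about $m^{1/3}$.

Let $k\geq4$ be even, and put $K=\binom{k}{2}$. A greedy choice gives a family $A$ of at least $((m-k)/4k)^{k/2}$ cliques, every two of which share at most $k/2$ vertices, and hence fewer than $K/4$ edges. The union of two $k$-cliques contains no third one. So $A$ is $(3K/4)$-separated, and all tests are bursts. Thus circuits of fanin two without hazards on bursts need $|A|/2$ gates. For $k$ about $m/9$, this is $2^{\Omega(m)}$, which is optimal by Proposition~\ref{prop:isolated}.
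\end{ex}

\subsection{All good codes are hard}
In these examples, all accepted vectors have the same weight. This is not needed.

\begin{thm}\label{thm:codes}
For all $R,\delta\in(0,1)$ there is a constant $c>0$ such that the following holds for large $n$. Let $C\subseteq\{0,1\}^n$ be a code with at least $2^{Rn}$ words and minimum distance at least $\delta n$. Then every circuit of fanin $r$ which recognizes $C$ without hazards on bursts has at least $\frac12\,2^{cn/r}$ gates.
\end{thm}

\begin{proof}
We look for a subcube and a point in it whose nearest codewords are numerous. Let $2^{\ell_j}$ be the largest number of codewords in a ball of radius $j\delta n/2$. Put $J=\lceil 2/\delta\rceil$ and $\gamma=R\delta^J/J$. We have $\ell_0=0$ and $\ell_J\geq Rn$. Hence
\[
\ell_{j+1}\geq \ell_j/\delta+\gamma n
\]
holds for some $j<J$: otherwise, $\ell_J<\gamma n\sum_{i<J}\delta^{-i}\leq Rn$. Take a ball of radius $(j+1)\delta n/2$ with $2^{\ell_{j+1}}$ codewords, and let $p$ be its center. Call a codeword in this ball \emph{inner} if its distance from $p$ is at most $j\delta n/2$, and \emph{outer} otherwise. There are at most $2^{\ell_j}$ inner words, and at least $2^{\ell_{j+1}-1}$ outer words.

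Pick $s=\lceil(\ell_j+1)/\delta\rceil$ positions independently at random. A given outer word agrees with some inner word in all these positions with probability at most $2^{\ell_j}(1-\delta)^s\leq 1/2$. So we can choose the positions such that, for at least half of the outer words, this does not happen. Among these words, keep those with the most popular pattern in the chosen positions, and then those with the most popular distance from $p$. The resulting set $A$ has size
\[
|A|\geq 2^{\ell_{j+1}-2-s}/n\geq 2^{\gamma n/2}.
\]

Fix the chosen variables according to this pattern, and negate each remaining variable $x_i$ with $p_i=1$. The constants and negations can be absorbed into the gates, and the new circuit still has no hazards on bursts. It accepts the codewords of a subcube without inner words, each viewed as the set of free positions where it differs from $p$. All members of $A$ have the same size $k\leq n$. If $a\in A$ and $z\neq a$ is any accepted set, then $|a|-|z|<\delta n/2$, because $z$ is not inner. Therefore,
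\[
|z\setminus a|=\tfrac12\big(|a\triangle z|-|a|+|z|\big)>\delta n/4.
\]
So $A$ is $(\delta n/4)$-separated, and all tests are bursts. For $r<\delta n/4$, Theorem~\ref{thm:main} gives the bound with $c=\gamma\delta/8$. For larger $r$, the bound is trivial.
\end{proof}

\subsection{Few changing inputs}
We now show that the order of the exponent in Example~\ref{ex:poly} is the worst possible. We use the following result of Ikenmeyer et al.~\cite{IKL}: a DeMorgan circuit of size $s\geq1$ can be replaced by an equivalent one of size $n^{O(k)}s$ which has no static hazards with at most $k$ unstable inputs.

\begin{thm}\label{thm:few}
If $f$ has a DeMorgan circuit of size $s\geq 1$, then it has a DeMorgan circuit of size $n^{O(k)}s$ which has neither static hazards nor hazards on bursts, as long as at most $k$ inputs change.
\end{thm}

\begin{proof}
By the Gilbert--Varshamov bound, some linear code of minimum distance larger than $6k$ has only $n^{O(k)}$ cosets. Take a coset and a set $S$ of at most $k$ positions. Let $V$ consist of all vectors $v$ in the coset for which the term $t_v=\bigwedge_{i\notin S}x_i^{v_i}$ is an implicant of $f$; here $x_i^1=x_i$ and $x_i^0=\bar{x}_i$.

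Let $G$ test whether the input is within distance $2k$ of $V$. Let $G_{i,\epsilon}$ test whether it is within distance $3k$ of some $v\in V$ with $v_i=\epsilon$. Trying all error patterns gives circuits of size $n^{O(k)}s$ for these tests. By the cited result, we may assume that they have no static hazards with at most $k$ unstable inputs. Put
\[
H=G\land\bigwedge_{i\notin S}\big(x_i\,G_{i,1}\lor\bar{x}_i\,G_{i,0}\big),
\]
and let $F$ be the OR of these circuits over all cosets and all sets $S$.

Consider a subcube of dimension at most $k$. If none of its points is within distance $2k$ of $V$, then $G$ and $H$ are stable with value $0$. Otherwise, the whole subcube is within distance $3k$ of one vector $v\in V$, and is farther than $3k$ from all others. Then all $G_{i,\epsilon}$ are stable, and the big AND reduces to $t_v$. If $t_v$ vanishes on the subcube, then $H$ is again stable with value $0$. If not, the whole subcube is within distance $2k$ of $v$, so $G$ is stable with value $1$, and $H$ reduces to $t_v$.

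Thus, on this subcube, $F$ acts as the OR of those implicants of $f$ with at least $n-k$ literals which do not vanish on it. If $f$ is $0$ on the subcube, there are none. If $f$ is $1$ on the subcube, one of them is stable with value $1$. In particular, $F$ computes $f$. In a burst $a\to b$, each of these implicants is true at $b$, so no path pushes down.
\end{proof}

\section{Complexity gaps}
\label{sec:gaps}

The functions above may already be hard because of static hazards. To separate the two kinds, we need a code for which monotone circuits can handle erasures. We use the codes of Tanner~\cite{tanner}, with the expansion argument of Sipser and Spielman~\cite{SS}.

Put $\delta=1/25$, and let $\Delta$ be a large constant. Take an explicit $\Delta$-regular graph with $N$ vertices, $m=\Delta N/2$ edges, and second largest eigenvalue $\lambda\leq2\sqrt{\Delta}\leq\delta\Delta/4$; see~\cite{LPS}. By the Gilbert--Varshamov bound, there is a linear code $C_0\subseteq\{0,1\}^\Delta$ of dimension at least $3\Delta/4$ and minimum distance at least $\delta\Delta$. Order the edges at every vertex. Let $C\subseteq\{0,1\}^m$ consist of all labelings of the edges which show a word of $C_0$ at every vertex. This code has dimension at least $m-N\Delta/4=m/2$. Put $d=\lfloor\delta^2m/4\rfloor$, and assume that $d\geq 2$.

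Call a vertex \emph{heavy} for a set $E$ of edges if it lies on at least $\delta\Delta$ edges of $E$.

\begin{lem}\label{lem:expand}
If $|E|\leq d$, then at most $|E|/2$ edges have two heavy endpoints. In particular, the minimum distance of $C$ is larger than $d$.
\end{lem}

\begin{proof}
The number of heavy vertices is $h\leq 2|E|/(\delta\Delta)\leq\delta N/4$. By the bound of Alon and Chung~\cite{AC}, any $h$ vertices span at most $\frac{h}{2}(\Delta h/N+\lambda)$ edges. Here this is at most $h\delta\Delta/4\leq|E|/2$. If $E$ is the support of a nonzero codeword, then every edge of $E$ has two heavy endpoints, so $|E|>d$.
\end{proof}

Take $n=2m$ variables $x_{e,0}$ and $x_{e,1}$, two for each edge $e$. For $c\in C$, let $\enc{c}$ be the set of all pairs $(e,c_e)$. The following monotone circuit repeatedly discards the values which fit no local codeword:
\[
P^0_{e,\epsilon}=x_{e,\epsilon},\qquad
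P^{j+1}_{e,\epsilon}=\bigwedge_{v\in e}\ \bigvee_{\substack{w\in C_0\\ w_e=\epsilon}}\ \bigwedge_{e'\ni v}P^j_{e',w_{e'}},\qquad
P=\bigwedge_e\big(P^J_{e,0}\lor P^J_{e,1}\big).
\]
Here $J=\lceil\log_2m\rceil+1$, and the positions of $w$ are indexed by the edges at $v$. The circuit $P$ has size $O(n\log n)$.

\begin{lem}\label{lem:prune}
If $|z|<m+d$, then $P(z)=1$ if and only if $z\supseteq\enc{c}$ for some $c\in C$.
\end{lem}

\begin{proof}
The values of a codeword contained in $z$ are never discarded. Conversely, suppose that $P(z)=1$. Since $P^{j+1}_{e,\epsilon}\leq P^j_{e,\epsilon}$, every edge has at least one value at every stage. Let $E_j$ be the set of edges with two values at stage $j$. Then $|E_0|=|z|-m<d$.

If $e\in E_{j+1}$, then at each endpoint of $e$, two different words of $C_0$ consist of values present at stage $j$. They differ on at least $\delta\Delta$ edges, all of which are in $E_j$. So both endpoints are heavy for $E_j$, and Lemma~\ref{lem:expand} gives $|E_{j+1}|\leq|E_j|/2$. Hence every edge has exactly one value at stage $J-1$. These values survive stage $J$, so they show a word of $C_0$ at every vertex.
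\end{proof}

Define the function $f_n$ by letting $f_n(z)=1$ if and only if
\[
z=\enc{c}\ \text{ for some }c\in C,\qquad\text{or}\qquad |z|-m-d\ \text{ is even and nonnegative}.
\]
The second alternative ensures that a subcube with too many erasures is never entirely rejected.

\begin{thm}\label{thm:gap}
The function $f_n$ has a DeMorgan circuit of size $O(n\log n)$ without static hazards, and has a DeMorgan circuit with no hazards at all. But every circuit of fanin $r$ which computes $f_n$ without hazards on bursts has at least $\frac12\,2^{d/(2r)}=2^{\Omega(n/r)-1}$ gates.
\end{thm}

\begin{proof}
No two accepted vectors are neighbors, because their weights are equal or differ by at least two. So Proposition~\ref{prop:isolated} gives a circuit with no hazards.

For the lower bound, we may assume that $r<d$. Let $A=\{\enc{c}\colon c\in C\}$; this is a family of at least $2^{m/2}$ sets of size $k=m$. Take a test $t\to\enc{c}$. Every accepted subset of $\enc{c}\cup t$ has fewer than $m+d$ elements, so it is of the form $\enc{c'}$. The words $c$ and $c'$ differ in at most $|t|<d$ positions, so $c'=c$. Thus $A$ is $d$-separated, all tests are bursts, and Theorem~\ref{thm:main} applies.

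It remains to construct the small circuit. Let $T$ be a monotone circuit of size $O(n\log n)$ testing whether $|x|\geq m+d$; such a circuit is given by the sorting network of~\cite{AKS}. Let $Q$ be a DeMorgan circuit of size $O(n)$ testing whether $|x|-m-d$ is even. Put
\[
F=P(y)\lor T(x)\,Q(x),\qquad\text{where }\ y_{e,\epsilon}=x_{e,\epsilon}\land\bar{x}_{e,1-\epsilon}.
\]
On Boolean inputs, $y$ has at most one value for each edge. By Lemma~\ref{lem:prune}, $P(y)=1$ holds exactly when $x=\enc{c}$ for some $c\in C$. So $F$ computes $f_n$.

Let $\alpha$ be a ternary vector with at least one $\unc$ such that $f_n$ is constant on its subcube. This constant must be $0$. Let $w$ be the number of nonzero entries of $\alpha$. The subcube contains vectors of weights $w$ and $w-1$, and both are rejected. Hence $w<m+d$, and the monotone circuit $T$ is stable with value $0$.

Let $z$ be the set of pairs $(e,\epsilon)$ for which $y_{e,\epsilon}$ is not stable with value $0$. Then $|z|\leq w<m+d$. If $P(z)=1$, then $z\supseteq\enc{c}$ for some $c\in C$, by Lemma~\ref{lem:prune}. This means that $\alpha_{e,c_e}\neq0$ and $\alpha_{e,1-c_e}\neq1$ for all $e$. But then the accepted vector $\enc{c}$ lies in the subcube, which is impossible. So $P(z)=0$, and since $P$ is monotone, $P(y)$ is stable with value $0$. Thus the output of $F$ is stable, and $F$ has no static hazards.
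\end{proof}

For static hazards, monotone functions need nothing beyond monotone circuits \cite{IKL,jukna}. This fails for dynamic hazards. In asynchronous design, one often starts from a DNF and optimizes it by transformations which introduce no new hazards \cite{unger,kung}. No such transformations can get from the DNF of the following function to a small circuit.

\begin{cor}\label{cor:monotone}
The monotone function $h_n$ computed by $P$ has a monotone circuit of size $O(n\log n)$. But if a circuit of fanin $r$ computes $h_n$, and has hazards only on transitions on which the DNF of all prime implicants has them, then it has at least $\frac12\,2^{d/(2r)}$ gates.
\end{cor}

\begin{proof}
Take the same family $A$ and a test $t\to a$. By Lemmas~\ref{lem:expand} and~\ref{lem:prune}, $h_n$ accepts a subset of $a\cup t$ exactly when this subset contains $a$. So $A$ is $d$-separated, and the test is smooth. The only unstable prime implicant is the AND of the variables in $a$, and all these variables rise. Hence the DNF glitches on no test, and neither does the given circuit. Apply Theorem~\ref{thm:main}.
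\end{proof}

\section{Zero-terms}
\label{sec:zero}

We follow the notation of~\cite{jukna}. The terms \emph{produced} by a DeMorgan circuit are obtained by multiplying it out, without using the law $x\bar{x}=0$; terms containing the constant $0$ are dropped. A \emph{zero-term} contains a variable and its negation. Let $\hL{f}$ be the smallest size of a DeMorgan circuit for $f$ without static hazards. Let $\zpL{f}$ be the smallest size of a DeMorgan circuit for $f$ which produces all prime implicants and no zero-terms. By Eichelberger's theorem \cite{eich,jukna}, a circuit producing no zero-terms is free of static hazards if and only if it produces all prime implicants. So the ratio $\zpL{f}/\hL{f}$ measures how much zero-terms can help.

Circuits without zero-terms, among them Huffman's DNF, come with an additional guarantee.

\begin{prop}\label{prop:zero}
A DeMorgan circuit producing no zero-terms has no hazards on bursts.
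\end{prop}

\begin{proof}
Suppose that it has a hazard on a burst $a\to b$. Live wires into AND and OR gates are positive. So a path of unstable gates leads to the output from a literal which is false at $b$. At each AND gate on this path, the other source is not stable with value $0$. It therefore produces a term none of whose literals is stable with value $0$. Multiplying out along the path, we obtain a produced term with the same property which contains our literal. Since it is not a zero-term, it is true at some vector of the subcube. This vector is accepted and differs from $b$, a contradiction.
\end{proof}

Huffman's DNF can have about $3^n$ terms, while the $O(2^n/n)$ construction of~\cite{jukna} may produce zero-terms and, as in our introductory example, dynamic hazards. One can come close to the smaller bound without them. Like London Arazi and Shpilka~\cite{AS}, we group the implicants by the vectors at which they are true. We then compute all groups together by a Yates-type recursion.

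\begin{thm}\label{thm:shannon}
Every Boolean function $f$ of $n$ variables satisfies $\zpL{f}\leq(2n+1)2^n$. In particular, it has a DeMorgan circuit of this size with no static hazards and no hazards on bursts.
\end{thm}

\begin{proof}
For $a\in\{0,1\}^n$, let $a^{(i)}$ be $a$ with the $i$th bit flipped. Define
\[
G_{0,a}=f(a),\qquad G_{i,a}=G_{i-1,a}\land\big(x_i^{a_i}\lor G_{i-1,a^{(i)}}\big),\qquad F=\bigvee_aG_{n,a}.
\]
The size of $F$ is at most $(2n+1)2^n$. The circuit $G_{i,a}$ uses only the literals $x_j^{a_j}$ with $j\leq i$, so no zero-terms are produced.

Let $S\subseteq\{1,\ldots,i\}$. Set these literals to $0$ for $j\in S$, and to $1$ for $j\notin S$. By induction on $i$, the circuit $G_{i,a}$ then outputs $1$ if and only if $f$ accepts all vectors which differ from $a$ only within $S$. For $i=n$, this says that a term true at $a$ contains a term produced by $G_{n,a}$ if and only if it is an implicant of $f$. Hence $F$ produces only implicants of $f$, and produces all the prime ones.
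\end{proof}

Theorem~\ref{thm:gap} and Proposition~\ref{prop:zero} give $\hL{f_n}=O(n\log n)$ and $\zpL{f_n}=2^{\Omega(n)}$. Together with Theorem~\ref{thm:shannon}, this answers the second question in~\cite[Section~7]{jukna}.

\begin{cor}\label{cor:zero}
The largest ratio $\zpL{f}/\hL{f}$ over functions of $n$ variables with $\hL{f}\geq1$ is $2^{\Theta(n)}$. An exponential ratio is attained by the explicit functions $f_n$.
\end{cor}

\section{Final remarks}

Our argument gives no new lower bounds for circuits which need only avoid static hazards. In view of Theorem~\ref{thm:gap}, it cannot: it applies to functions for which such circuits are small.

The argument also depends on independent delays at the wires. Consider the circuit $y\lor y\bar{x}$ when both variables rise. It has a dynamic hazard in our model. But if delays occur only at inputs and gates, the pulse from the AND gate always arrives after $y$ has risen, and is masked. So Lemma~\ref{lem:paths} fails in that model.

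The following questions remain open.

\begin{enumerate}
\item Does the exponential gap persist if delays occur only at inputs and gates?
\item Our constant in the exponent is small. Is there a function with circuits of polynomial size for which avoiding hazards on bursts requires $2^{n-o(n)}$ gates?
\item Can every function be computed with $O(2^n/n)$ gates if both static hazards and hazards on bursts must be avoided? Theorem~\ref{thm:shannon} is within a factor of $O(n^2)$ of this bound.
\end{enumerate}

\end{document}
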